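\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\sM}{\mathbf{s},\mathbf{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\title{Compressed sensing with local structure: sharp measurement conditions for the restricted isometry property in levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

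\begin{document}
\maketitle

\begin{abstract}
Uniform recovery of sparse in levels vectors rests on the restricted isometry property in levels. Li and Adcock proved this property for multilevel subsampled isometries under a measurement condition containing the factor $r\log(2m)\log(2N)\log^2(2s)$, where $r$ is the number of levels. We replace this factor by $\log(2s)\log(2N)$ and keep the scaling $\delta^{-2}$ in the restricted isometry constant. We also replace the local coherences and the factor $\log(2N)$ by smaller quantities. The result is new even for one level. In that case it shows that $O(\delta^{-2}s\log(2s)\log(\E N/s))$ random rows of a Fourier or Hadamard matrix suffice, which settles the dependence on $\delta$ left open by Burstein, Iosevich and Krause. For Walsh--Hadamard matrices we prove a lower bound that matches in the sparsity, the dimension, the distortion and the failure probability.
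\end{abstract}

\section{Introduction}\label{s:introduction}
Most uniform recovery guarantees in compressed sensing (CS) are proved through the Restricted Isometry Property (RIP) \cite{FR}. For Gaussian matrices, the number of measurements needed for the RIP has long been understood. Randomly subsampled isometries are closer to physical sensing devices, but they are harder to analyze, and the logarithmic factors in their measurement conditions have been reduced only gradually over the last twenty years.

In many of the applications where such matrices occur, the signal has more structure than sparsity. The \textit{sparsity in levels} model of \cite{AHPR} divides the coefficients into $r$ levels and assigns a separate sparsity to each. It comes with its own sampling strategy, multilevel random subsampling, and its own version of the RIP, the \textit{Restricted Isometry Property in Levels (RIPL)} \cite{BH}.

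\subsection{Aim of the paper}
Li and Adcock \cite{LA} showed that a multilevel subsampled isometry has the RIPL with constant $\delta$ and probability $1-\epsilon$ once the number of samples in each level exceeds a coherence-weighted sparsity multiplied by
\[
C\delta^{-2}\left(r\log(2m)\log(2N)\log^2(2s)+\log(\epsilon^{-1})\right).
\]
Here $N$ is the dimension, $s$ is the total sparsity and $m$ is the total number of samples. They expected that the factor $r$ could be removed. Our aim is to find the correct multiplier. We prove that
\[
C\delta^{-2}\left(\log(2s)\max_{l=1,\ldots,r}\log(\E n_l/s_l)+\log(\epsilon^{-1})\right)
\]
suffices, where $n_l$ and $s_l$ are the size and the sparsity of level $l$ (Theorem \ref{t:main1}). This removes $r$ together with two logarithms. A refined version (Theorem \ref{t:main2}) gives each level its own logarithm and uses a smaller measure of coherence. We then show that the multiplier cannot be reduced in general (Theorem \ref{t:lower}).

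For $r=1$ the strongest earlier result is that of Burstein, Iosevich and Krause \cite{BIK}. It applies to isometries whose entries all have the same modulus, and it has the right order for fixed $\delta$. Our theorem holds for every isometry, and for those of \cite{BIK} it gives the sharp dependence on $\delta$.

\subsection{Motivations}
There are three reasons to look for a sharp condition. First, for Fourier sampling of wavelet coefficients one has $r=\log_2(N)$, and the condition of \cite{LA} contains five logarithms. Ours contains two, and the total number of samples is within a factor $\log(2s)$ of the standard bound for Gaussian matrices. Second, in multi-sensor acquisition \cite{CA} the number of levels need not be logarithmic, so a factor $r$ can be expensive. Third, recovery by convex optimization requires an RIPL constant of order at most $r^{-1/2}$. Any loss in the dependence on $\delta$ therefore becomes a further loss in $r$, and a bound that is sharp only for fixed $\delta$ is not enough.

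\section{Preliminaries}
This section fixes the setting and recalls the results to be improved.

\subsection{Notation}
We write $\|\cdot\|_p$ for the $\ell^p$-norm, $\|\cdot\|$ for the Euclidean norm or the spectral norm, and $e_i$ for the standard basis vectors. The coordinate projection onto an index set $\Delta$ is $P_\Delta$. Logarithms are natural. The constants hidden in $\lesssim$ and $\gtrsim$ are universal. When $\gtrsim$ appears in a hypothesis, its constant is understood to be sufficiently large.

\subsection{The RIP for subsampled isometries}\label{ss:classical}
Let $U\in\bbC^{N\times N}$ be an isometry with coherence $\mu(U)=\max_{i,j}|U_{ij}|^2$. Let $A$ consist of $m$ uniformly random rows of $U$, multiplied by $\sqrt{N/m}$. Its restricted isometry constant $\delta_s$ is the supremum of $|\|Ax\|^2-1|$ over $s$-sparse unit vectors $x$.

Suppose first that $\delta$ is fixed and $N\mu(U)\lesssim1$. Cand\`es and Tao \cite{CT} showed that $m\gtrsim s\log^6(N)$ rows give $\delta_s\le\delta$ with high probability. After improvements by Rudelson and Vershynin \cite{RV}, Bourgain \cite{Bou} and others, Haviv and Regev \cite{HR} reached $s\log^2(s)\log(N)$. This bound was extended to bounded Riesz systems in \cite{BDJR}. In the other direction, B{\l}asiok et al.\ \cite{BLLMR} showed that the Walsh--Hadamard matrix needs order $s\log(s)\log(N/s)$ rows for a wide range of $s$.

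The gap was closed in \cite{BIK} when $N\mu(U)=1$. For failure probability $O(N^{-\tau})$, the condition obtained there is
\begin{equation}\label{BIKbound}
m\ge C_\tau\cdot\delta^{-5}\cdot s\cdot\log(2\E N/s)\cdot\log(2s/\delta).
\end{equation}
The authors remark that further work reduces $\delta^{-5}$ to $\delta^{-2}\log(2/\delta)$, and they leave the sharp dependence on $\delta$ open.

\subsection{Local structure: the framework of \cite{AHPR}}

\begin{definition}[Sparsity in levels]
Let $0=M_0<M_1<\cdots<M_r=N$. Sparsity level $l$ is the set $\{M_{l-1}+1,\ldots,M_l\}$, and its size is $n_l=M_l-M_{l-1}$. Given integers $1\le s_l\le n_l$, a vector is $(\sM)$-sparse if it has at most $s_l$ nonzero entries in level $l$ for each $l$. The set of such vectors is $\Sigma_{\sM}$, and $s=s_1+\cdots+s_r$.
\end{definition}

In particular $r\le s$. The assumption $s_l\ge1$ costs nothing in our two main theorems, since their proof allows the columns in a level with $s_l=0$ to be deleted. We write $l(j)$ for the level containing $j$, and $x^{(l)}$ for the restriction of $x$ to level $l$.

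\begin{definition}[Multilevel random subsampling]
Let $0=N_0<N_1<\cdots<N_r=N$ and $0\le r_0\le r$. For $k\le r_0$, put $m_k=N_k-N_{k-1}$ and let $t_{k,1},\ldots,t_{k,m_k}$ enumerate $\{N_{k-1}+1,\ldots,N_k\}$. For $k>r_0$, let $m_k\ge1$ and draw $t_{k,1},\ldots,t_{k,m_k}$ uniformly from this set, all draws being independent. The multilevel subsampled matrix $A$ has the rows
\begin{equation}\label{Adef}
p_k^{-1/2}e_{t_{k,i}}^*U,\qquad p_k=\frac{m_k}{N_k-N_{k-1}},\qquad i=1,\ldots,m_k,\quad k=1,\ldots,r.
\end{equation}
Repeated rows are kept, and $m=m_1+\cdots+m_r$.
\end{definition}

\begin{definition}[Local coherence and local energy]
The local coherences of $U$ are
\[
\mu_{k,l}=\max\left\{|U_{ij}|^2:N_{k-1}<i\le N_k,\ M_{l-1}<j\le M_l\right\}.
\]
For $v\in\bbC^N$, let $\gamma_l(v)$ be the sum of the $s_l$ largest values of $|v_j|^2$ in level $l$. We call $\gamma_{i,l}=\gamma_l(U^*e_i)$ the local energies of row $i$.
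\end{definition}

Local coherences are the quantities used in \cite{LA}. Clearly
\begin{equation}\label{gammamu}
\gamma_{i,l}\le\mu_{k,l}\,s_l,\qquad N_{k-1}<i\le N_k.
\end{equation}
The two sides can differ by a factor $s_l$ when a row has only a few large entries.

\subsection{The restricted isometry property in levels}

\begin{definition}[RIP in levels \cite{BH}]
The restricted isometry constant in levels of a matrix $A$ is
\[
\delta_{\sM}=\sup\left\{\left|\|Ax\|^2-\|x\|^2\right|:x\in\Sigma_{\sM},\ \|x\|\le1\right\}.
\]
The matrix has the RIPL of order $(\sM)$ if $\delta_{\sM}<1$.
\end{definition}

The main theorem of \cite{LA} states that the matrix \eqref{Adef} has $\delta_{\sM}\le\delta$ with probability at least $1-\epsilon$ if, for all $k>r_0$,
\begin{equation}\label{LAbound}
m_k\gtrsim\delta^{-2}(N_k-N_{k-1})\left(\sum_{l=1}^r\mu_{k,l}s_l\right)\left(r\log(2\tilde m)\log(2N)\log^2(2s)+\log(\epsilon^{-1})\right),
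\end{equation}
where $\tilde m=m_{r_0+1}+\cdots+m_r$. The same factors appear in the infinite-dimensional extension \cite[Thm.\ 3.6]{AAH}. The results of \S\ref{ss:classical} do not yield conditions of this form, since they use one bound for all the entries of a row.

\section{Main results}
Our first result can be compared directly with \eqref{LAbound}.

\begin{theorem}[Sharp RIPL for subsampled isometries I]\label{t:main1}
Let $U\in\bbC^{N\times N}$ be an isometry, let $0<\delta,\epsilon<1$, and put $L=\max_l\log(\E n_l/s_l)$. Suppose that
\begin{equation}\label{main1}
m_k\gtrsim\delta^{-2}\cdot(N_k-N_{k-1})\cdot\left(\sum_{l=1}^r\mu_{k,l}\cdot s_l\right)\cdot\left(L\log(2s)+\log(\epsilon^{-1})\right)
\end{equation}
for $k=r_0+1,\ldots,r$. Then the matrix \eqref{Adef} has $\delta_{\sM}\le\delta$ with probability at least $1-\epsilon$.
\end{theorem}

Since $L\le\log(\E N)$, this saves a factor of order at least $r\log(2\tilde m)\log(2s)$ in the leading term of \eqref{LAbound}. For $r=1$ the condition reads
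\begin{equation}\label{onelevel}
m\gtrsim\delta^{-2}\cdot N\mu(U)\cdot s\cdot\left(\log(2s)\log(\E N/s)+\log(\epsilon^{-1})\right).
\end{equation}
Neither $\delta$ nor the coherence appears inside a logarithm. Because $\log(N)\lesssim\log(2s)\log(\E N/s)$, the choice $\epsilon=N^{-\tau}$ changes only the constant. Thus \eqref{onelevel} improves both \eqref{BIKbound} and the refinement mentioned after it.\footnote{The estimate of \cite{BIK} holds for all unit vectors with $\|x\|_1\le\sqrt s$. Such a vector is a sum of $s$-sparse blocks whose norms add up to at most $2$. Its distortion is therefore at most $4\delta_{2s}$, and \eqref{onelevel} covers this class too. In \cite{BIK} rows are chosen by Bernoulli selectors or without replacement. Theorem \ref{t:general} below also gives \eqref{onelevel} for Bernoulli selectors.}

The following more general result contains Theorem \ref{t:main1}, as one sees by taking $L_1=\cdots=L_r=L$ and using \eqref{gammamu}.

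\begin{theorem}[Sharp RIPL for subsampled isometries II]\label{t:main2}
Let $U\in\bbC^{N\times N}$ be an isometry and $0<\delta,\epsilon<1$. Choose any numbers $L_l\ge\log(\E n_l/s_l)$, $l=1,\ldots,r$, and put
\begin{equation}\label{Lambda}
\Lambda=\log\left(2sL_{\max}/L_{\min}\right),\qquad L_{\max}=\max_lL_l,\qquad L_{\min}=\min_lL_l.
\end{equation}
Suppose that
\begin{equation}\label{main2}
m_k\gtrsim\delta^{-2}\cdot(N_k-N_{k-1})\cdot\max_{N_{k-1}<i\le N_k}\ \sum_{l=1}^r\gamma_{i,l}\cdot\left(\Lambda L_l+\log(\epsilon^{-1})\right)
\end{equation}
for $k=r_0+1,\ldots,r$. Then the matrix \eqref{Adef} has $\delta_{\sM}\le\delta$ with probability at least $1-\epsilon$.
\end{theorem}

We prove this theorem in \S\ref{s:proof}.

\subsection{The 1D Fourier/Haar system}
Let $N=2^r$, and let $U$ be the product of the unitary Fourier matrix and the matrix whose columns are the orthonormal Haar vectors. Take $M_k=N_k=2^k$ for $k=1,\ldots,r$. The columns are ordered by wavelet scale. The rows are ordered so that the first $2^k$ of them correspond to the frequencies $-2^{k-1}+1,\ldots,2^{k-1}$. The sampling levels are then dyadic frequency bands.

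\begin{corollary}[RIPL for the 1D Fourier/Haar system]\label{c:haar}
In this setting, suppose that $0<\delta,\epsilon<1$ and
\[
m_k\gtrsim\delta^{-2}\cdot\sum_{l=1}^r2^{-|k-l|}s_l\cdot\left(\log(2s)\log(\E n_l/s_l)+\log(\epsilon^{-1})\right),\qquad k=r_0+1,\ldots,r.
\]
Then $\delta_{\sM}\le\delta$ with probability at least $1-\epsilon$.
\end{corollary}
\begin{proof}
By \cite[Lem.\ 1]{AHR} we have $\mu_{k,l}\lesssim2^{-k}2^{-|k-l|}$. Take $L_l=\log(\E n_l/s_l)$. Then $1\le L_l\le1+r\le2s$, and so $\Lambda\le2\log(2s)$. Now apply Theorem \ref{t:main2}, using \eqref{gammamu} and $N_k-N_{k-1}\le2^k$.
\end{proof}

The corresponding factor in \cite{LA} is $\log(2m)\log^2(2N)\log^2(2s)$. Summing over $k$ shows that, for fixed $\epsilon$, a total of
\[
O\left(\delta^{-2}\log(2s)\sum_{l=1}^rs_l\log(\E n_l/s_l)\right)
\]
Fourier samples suffices. Without the factor $\log(2s)$, this is the bound for Gaussian matrices recorded in \cite[\S3.2]{LA}.

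\subsection{Why the measurement condition is sharp}
Let $H$ be the Walsh--Hadamard matrix, with entries $2^{-n/2}(-1)^{t\cdot v}$ for $t,v\in\mathbb F_2^n$.

\begin{theorem}[Lower bound for Walsh--Hadamard sampling]\label{t:lower}
There is a universal constant $c_0>0$ with the following property. Let $U$ be block diagonal with $K\ge1$ blocks equal to $H$, so that $N=K2^n$ and $N\mu(U)=K$. Let $r=1$, $r_0=0$ and $s=2^d$, where $1\le d\le n-1$. If $0<\delta,\epsilon\le c_0$ and the matrix \eqref{Adef} has $\delta_s\le\delta$ with probability at least $1-\epsilon$, then
\[
m\ge c_0\cdot\delta^{-2}\cdot K\cdot s\cdot\left(d(n-d)+\log(\epsilon^{-1})\right).
\]
\end{theorem}

The proof is in \S\ref{s:lower}. If $K^2\le N/s$, then $d(n-d)$ is comparable to $\log(2s)\log(\E N/s)$. In this range \eqref{onelevel} is therefore sharp simultaneously in $s$, $N$, $\mu(U)$, $\delta$ and $\epsilon$.

For an example with many levels, let $U$ be block diagonal with $r$ blocks equal to $H$. Let each block be both a sampling level and a sparsity level, and take $r_0=0$ and $s_l=2^d$. The RIPL implies the RIP for each block. Applying Theorem \ref{t:lower} with $K=1$ to each block shows that \eqref{main1} is necessary for every $k$, up to a constant, whenever $r\le2^d$.

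\subsection{Further discussion}\label{ss:further}
The recovery guarantees of \cite{LA} are quadratic in $r$. One power comes from \eqref{LAbound}. The other comes from the decoder, since even suitably weighted $\ell^1$ minimization is analyzed under the condition $\delta_{2\sM}<1/\sqrt{2+r}$ \cite{TG}. Iterative hard thresholding in levels does not incur the second power \cite{ABK}. Combining it with Theorem \ref{t:main1} removes both.

\begin{corollary}[Uniform recovery with no factor of $r$]\label{c:recovery}
Suppose that \eqref{main1} holds with $\delta=1/2$. Let $\mathcal T$ retain the $\min\{2s_l,n_l\}$ largest entries in each level $l$ and set the others to zero. With probability at least $1-\epsilon$, the following holds for all $x\in\bbC^N$ and $y\in\bbC^m$. The iterates $z_0=0$, $z_{t+1}=\mathcal T(z_t+A^*(y-Az_t))$ satisfy
\[
\|x-z_t\|\lesssim\min_{z\in\Sigma_{\sM}}\sum_{l=1}^r\frac{\|x^{(l)}-z^{(l)}\|_1}{\sqrt{s_l}}+\|y-Ax\|+\left(\frac{\sqrt3}{2}\right)^t\|x\|.
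\]
\end{corollary}
\begin{proof}
The main theorem on iterative hard thresholding in \cite{ABK}, with weight $s_l^{-1/2}$ on level $l$, gives this estimate for every matrix with $\delta_{6\sM}\le1/2$. Theorem \ref{t:main1}, applied with the sparsities $\min\{6s_l,n_l\}$, supplies that hypothesis. (A level with $n_l<6s_l$ can be enlarged by passing to $A\oplus I$ and padding $x$ and $y$ with zeros. This changes neither the constant nor the iterates.)
\end{proof}

Li and Adcock also asked for a regularizer that avoids the second power of $r$. No convex regularizer can do so on the basis of the RIPL alone. The proof uses matrices with a one-dimensional kernel, as in the study of optimal regularizers in \cite{TGV}.

\begin{proposition}[An obstruction for convex regularizers]\label{p:convex}
Let $r\ge2$ and $n_l\ge\lceil\sqrt r\rceil s_l$ for all $l$. For every convex $F:\bbC^N\to\bbR$ there are a matrix $A$ with $\delta_{2\sM}\le8/\sqrt r$ and a vector $x\in\Sigma_{\sM}$ which is not the unique minimizer of $F(z)$ subject to $Az=Ax$.
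\end{proposition}
\begin{proof}
Suppose otherwise, and put $p=\lfloor r/2\rfloor$ and $q=\lceil\sqrt r\rceil$. In level $l$ choose disjointly supported unit vectors $b_{l,1},\ldots,b_{l,q}$, each with $s_l$ entries equal to $s_l^{-1/2}$. Let $\mathcal X$ be the finite set of sums of $p$ such vectors from distinct levels. Let $x_0$ maximize $F$ on $\mathcal X$, and let $l_1,\ldots,l_p$ be distinct levels on which $x_0$ vanishes. Put
\[
h_t=-\frac{x_0}{p}+\frac1q\sum_{j=1}^qb_{l_t,j},\qquad t=1,\ldots,p.
\]
Then $\|h_t\|^2\ge1/q$, while $|\ip{z}{h_t}|^2\le1/p+2/q^2$ for unit vectors $z\in\Sigma_{2\sM}$. The orthogonal projection onto $h_t^\perp$ therefore has $\delta_{2\sM}\le q/p+2/q\le8/\sqrt r$. By assumption, $F(x+h_t)>F(x)$ for all $x\in\Sigma_{\sM}$.

By convexity we can now choose $j_1,\ldots,j_p$ in turn so that the vectors $x_t=x_{t-1}-x_0/p+b_{l_t,j_t}$, all of which lie in $\Sigma_{\sM}$, satisfy $F(x_t)>F(x_{t-1})$. But $x_p\in\mathcal X$, which contradicts the choice of $x_0$.
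\end{proof}

\section{Proof of Theorem \ref{t:main2}}\label{s:proof}
As in \cite{RV,LA}, we first bound $\bbE(\delta_{\sM})$ by symmetrization and then apply a deviation inequality. The improvement is in the first step. Instead of estimating covering numbers, we approximate the vector $f$ of measurements of a sparse signal by a sequence $u_0,u_1,\ldots$ of increasing accuracy, obtained by correcting one row at a time.

A single convex potential pays for the corrections at all scales. This idea is due to Burstein, Iosevich and Krause \cite{BIKLambda,BIK}. The sorting of rows by the size of their measurements goes back to \cite{Bou,HR}. We add two ingredients.

First, we telescope the squared \textit{residuals} $(f-u_a)^2$. Once two consecutive approximations are fixed, the difference of their squared residuals is affine in the signal, so its supremum can be estimated directly. We never need to approximate $f$ to relative accuracy $\delta$, and $\delta$ plays no part in the construction.

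Second, we choose the rows to be corrected at random from a list of candidates, which is found by sampling the support of the signal in the manner of Maurey's method. A correction then has an entropy cost of order $\Lambda$, whatever the number of rows or the coherence. We handle the randomness of the approximations by a change of measure, as in PAC-Bayesian chaining \cite{AB}.

\subsection{Setup}
Fix $L_1,\ldots,L_r$ and $\Lambda$ as in Theorem \ref{t:main2}. Let $E_{\sM}$ be the family of index sets with exactly $s_l$ elements in level $l$ for each $l$, and put
\[
D_\Delta=\{x\in\bbC^N:\|x\|\le1,\ \supp(x)\subseteq\Delta\},\qquad D=\bigcup_{\Delta\in E_{\sM}}D_\Delta.
\]
We prove the following statement about independent random vectors.

\begin{theorem}[Independent rows]\label{t:general}
There is a universal constant $c_1>0$ with the following property. Let $0<\delta,\epsilon<1$, and let $X_1,\ldots,X_m$ be independent random vectors in $\bbC^N$. Suppose that $\sum_i\bbE|\ip{x}{X_i}|^2\le1$ for all $x\in D$ and that, almost surely,
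\begin{equation}\label{generalhyp}
\sum_{l=1}^r\gamma_l(X_i)\left(\Lambda L_l+\log(\epsilon^{-1})\right)\le c_1\delta^2,\qquad i=1,\ldots,m.
\end{equation}
Then, with probability at least $1-\epsilon$,
\[
Z:=\sup_{x\in D}\left|\sum_{i=1}^m\left(|\ip{x}{X_i}|^2-\bbE|\ip{x}{X_i}|^2\right)\right|\le\delta.
\]
\end{theorem}

To deduce Theorem \ref{t:main2}, apply this to the vectors $X_{k,i}=p_k^{-1/2}U^*e_{t_{k,i}}$ with $k>r_0$. Condition \eqref{main2} gives \eqref{generalhyp}. Moreover,
\[
\|Ax\|^2=\sum_{i\le N_{r_0}}|(Ux)_i|^2+\sum_{k>r_0}\sum_{i=1}^{m_k}|\ip{x}{X_{k,i}}|^2,
\]
and the double sum has expectation $\sum_{i>N_{r_0}}|(Ux)_i|^2\le\|x\|^2$. Hence $\bbE\|Ax\|^2=\|x\|^2$ and $Z=\delta_{\sM}$.

From now on, $g=(g_1,\ldots,g_m)$ is a standard Gaussian vector. Products and powers of vectors in $\bbR^m$ are taken entrywise. We use three known inequalities.

The first is Vitale's inequality \cite{Vit}. For every nonempty bounded set $T\subset\bbR^m$,
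\begin{equation}\label{vitale}
\bbE\exp\left(\sup_{t\in T}\left\{\ip{g}{t}-\tfrac12\|t\|^2\right\}\right)\le\exp\left(\bbE\sup_{t\in T}\ip{g}{t}\right).
\end{equation}
The second is the bound for matrix Gaussian series \cite[Thm.\ 4.1.1]{Tro}. For real symmetric $n\times n$ matrices $A_i$,
\begin{equation}\label{tropp}
\bbE\Big\|\sum_ig_iA_i\Big\|\le\sqrt{2\log(2n)}\,\Big\|\sum_iA_i^2\Big\|^{1/2}.
\end{equation}
The third is the Klein--Rio inequality \cite[Thm.\ 1.1]{KR}. Let $Y_1,\ldots,Y_m$ be independent, and let $S=\sup_\phi\sum_i\phi_i(Y_i)$, where $\phi=(\phi_1,\ldots,\phi_m)$ ranges over a countable family. Suppose that $\bbE\phi_i(Y_i)=0$, $|\phi_i|\le\beta$ and $\sum_i\bbE\phi_i(Y_i)^2\le\sigma^2$ for every $\phi$. Then
\begin{equation}\label{kleinrio}
\bbP(S\ge\bbE S+t)\le\exp\left(-\frac{t^2}{2\sigma^2+4\beta\,\bbE S+3\beta t}\right),\qquad t>0.
\end{equation}

\subsection{Estimation of $\bbE(\delta_{\sM})$}
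The main estimate concerns fixed vectors.

\begin{proposition}[The symmetrized process]\label{p:key}
Let $X_1,\ldots,X_m\in\bbC^N$ satisfy $\sum_lL_l\gamma_l(X_i)\le Q$ for each $i$, and let $R^2=\sup_{x\in D}\sum_i|\ip{x}{X_i}|^2$. Then
\[
\bbE\sup_{x\in D}\left|\sum_{i=1}^mg_i|\ip{x}{X_i}|^2\right|\lesssim R\sqrt{Q\Lambda}.
\]
\end{proposition}

When $s_l=n_l$ and $L_l=1$ for all $l$, this is Rudelson's inequality \cite{Rud}. The proof occupies the rest of this subsection.

By homogeneity we may assume that $Q=1$ and $R>0$. Define $f_x\in\bbR^m$ by $f_x(i)=\mathrm{Re}\ip{x}{X_i}$. It suffices to show that
\begin{equation}\label{goal}
\bbE\sup_{x\in D}\ip{g}{f_x^2}\lesssim R\sqrt\Lambda.
\end{equation}
Indeed, $0\in D$ and $g$ is symmetric, so inserting an absolute value costs at most a factor $2$. The imaginary parts are treated by replacing each $X_i$ with $\mathrm iX_i$.

Let $J$ be the least positive integer with $4^J\ge sL_{\max}/L_{\min}$, and set
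\[
\eta_a=2^{-a}L_{\min}^{-1/2}\quad(a=0,\ldots,J+1),\qquad\theta=s^{-4}16^{-J}.
\]
Then $\eta_0\le1$ and
\begin{equation}\label{params}
J\lesssim\Lambda,\qquad\log(4s)\le\log(4/\theta)\lesssim J,\qquad sL_{\max}\le\eta_J^{-2}.
\end{equation}
Write $X_{ij}$ for entry $j$ of $X_i$. For $\Delta\in E_{\sM}$ and $x\in D_\Delta$, the hypotheses give
\begin{equation}\label{basic}
\sum_{j\in\Delta}L_{l(j)}|X_{ij}|^2\le1,\qquad|f_x(i)|\le\|P_\Delta X_i\|\le\eta_0,\qquad\|f_x\|\le R.
\end{equation}
Since $e_j\in D$, we also have
\begin{equation}\label{columns}
\sum_{i=1}^m|X_{ij}|^2\le R^2,\qquad j=1,\ldots,N.
\end{equation}

\subsubsection{A potential adapted to the levels}
The potential is a sum of squares over the levels. This is the reason that no factor of $r$ arises.

\begin{lemma}\label{l:potential}
There is a continuously differentiable function $\Psi:\bbR^m\to[0,\infty)$ with $\Psi(0)=0$ such that, for all $w\in\bbR^m$, $t\in\bbR$, $1\le i\le m$ and $x\in D$,
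\begin{align}
\Psi(w+te_i)&\le\Psi(w)+t\,\partial_i\Psi(w)+t^2/2,\label{P1}\\
\ip{f_x}{w}&\le5\sqrt{\Psi(w)}.\label{P2}
\end{align}
Consequently, for every $h\in\bbR^m$,
\begin{equation}\label{P3}
\bbE\sup_{x\in D}\ip{g}{hf_x}\le4\|h\|.
\end{equation}
\end{lemma}
\begin{proof}
We first recall the smoothness of $\ell^q$ for $q\ge2$. The function $\|\cdot\|_q^2$ is continuously differentiable in the real sense. For complex vectors $z$ and $v\ne0$, let $\varphi(t)=\|z+tv\|_q^q$. By H\"older's inequality,
\[
\varphi''(t)\le q(q-1)\sum_j|z_j+tv_j|^{q-2}|v_j|^2\le q(q-1)\varphi(t)^{1-2/q}\|v\|_q^2.
\]
Since $2/q\le1$, it follows that
\begin{equation}\label{smooth}
\frac{d^2}{dt^2}\|z+tv\|_q^2\le\frac2q\varphi(t)^{2/q-1}\varphi''(t)\le2(q-1)\|v\|_q^2
\end{equation}
whenever $\varphi(t)\ne0$, which excludes at most one value of $t$.

Put $q_l=2L_l\ge2$ and
\[
\|z\|_*^2=\sum_{l=1}^rs_l^{1-2/q_l}\|z^{(l)}\|_{q_l}^2.
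\]
H\"older's inequality within each level, followed by the Cauchy--Schwarz inequality over the levels, gives $|\ip{x}{z}|\le\|z\|_*$ for $x\in D$.

Write $X_i=X_i'+X_i''$, where $X_i'$ retains the $s_l$ largest entries of $X_i$ in each level $l$. Then $\|X_i'\|^2=\sum_l\gamma_l(X_i)$. The entries of $X_i''$ in level $l$ have squared modulus at most $\gamma_l(X_i)/s_l$, so
\[
s_l^{1-2/q_l}\|(X_i'')^{(l)}\|_{q_l}^2\le(n_l/s_l)^{1/L_l}\gamma_l(X_i)\le\E\,\gamma_l(X_i).
\]
Define
\[
\Psi(w)=\frac1{12}\left(\Big\|\sum_iw_iX_i'\Big\|^2+\Big\|\sum_iw_iX_i''\Big\|_*^2\right).
\]
By \eqref{smooth},
\[
\Psi(w+te_i)-\Psi(w)-t\,\partial_i\Psi(w)\le\frac{t^2}{12}\sum_{l=1}^r\left(1+\E(2L_l-1)\right)\gamma_l(X_i)\le\frac{2\E}{12}t^2,
\]
which proves \eqref{P1}. Next,
\[
\ip{f_x}{w}\le\Big\|\sum_iw_iX_i'\Big\|+\Big\|\sum_iw_iX_i''\Big\|_*\le\sqrt{24\Psi(w)},
\]
which proves \eqref{P2}. Finally, insert the coordinates of $gh$ one at a time and apply \eqref{P1}. The linear terms have mean zero by independence, so $\bbE\Psi(gh)\le\|h\|^2/2$. Now \eqref{P3} follows from \eqref{P2} and Jensen's inequality.
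\end{proof}

\subsubsection{Construction of the random approximations}
Let $G$ be the union of the sparsity levels with $n_l\le s^2$. Since $r\le s$, we have $|G|\le s^3$. For $\Gamma\subseteq\{1,\ldots,N\}\setminus G$, define the candidate rows at scale $a$ by
\[
I_a(\Gamma)=\left\{i:|X_{ij}|\ge\frac{\eta_a}{2\sqrt s}\ \text{for some }j\in G\cup\Gamma\right\}.
\]
By \eqref{columns}, each column contributes at most $4sR^2\eta_a^{-2}$ rows. Hence
\begin{equation}\label{Isize}
|I_a(\Gamma)|\le8s^4R^2\eta_a^{-2}\qquad\text{if }|\Gamma|\le s.
\end{equation}

Fix $x\in D$ and write $f=f_x$. Start from $w=0$ and $u_0=0$. For $a=1,\ldots,J$ carry out the following steps, keeping $w$ from one stage to the next.
\begin{enumerate}
\item Form a set $\Gamma_a$ by including each $j\notin G$ independently with probability
\[
1-\exp\left(-\frac{|x_j|^2}{L_{l(j)}\eta_a^2}\right).
\]
Then $\Gamma_a\subseteq\supp(x)$, so $|\Gamma_a|\le s$. Put $I_a=I_a(\Gamma_a)$.
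\item Let $B(w)=\{i\in I_a:|f(i)-\partial_i\Psi(w)|>\eta_a\}$. As long as $|B(w)|>\theta|I_a|$, draw $i$ uniformly from $B(w)$, let $\sigma$ be the sign of $f(i)-\partial_i\Psi(w)$, and replace $w$ by $w+\sigma\eta_ae_i$. Let $T_a$ be the number of these corrections.
\item With the resulting $w$, put $B_a=B(w)$ and
\[
u_a(i)=\begin{cases}\partial_i\Psi(w)&\text{if $i\in I_a$ and }2\eta_a<|\partial_i\Psi(w)|\le2\eta_0,\\0&\text{otherwise.}\end{cases}
\]
\end{enumerate}
Finally, set $u_{J+1}=f$. We write $\bbP_x$ and $\bbE_x$ for probability and expectation over these random choices, which do not involve $g$.

\begin{lemma}\label{l:construction}
The procedure always terminates, and
\begin{equation}\label{budget}
\sum_{a=1}^JT_a\eta_a^2\le13.
\end{equation}
Moreover, if $1\le a\le J$ and $|f(i)|>\eta_a$, then
\begin{equation}\label{miss}
\bbP_x(i\notin I_a)\le\exp\left(-\frac{f(i)^2}{4\eta_a^2}\right).
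\end{equation}
\end{lemma}
\begin{proof}
The quantity $\Psi(w)-\ip{f}{w}$ starts at zero. By \eqref{P2} it is never smaller than $-25/4$. By \eqref{P1}, each correction at stage $a$ lowers it by at least $\eta_a^2-\eta_a^2/2$. This proves termination and \eqref{budget}.

For \eqref{miss}, let $F=\{j\in\supp(x):|X_{ij}|\ge\eta_a/(2\sqrt s)\}$. Since $\|x\|_1\le\sqrt s$, the indices outside $F$ contribute at most $\eta_a/2<|f(i)|/2$ to $|\ip{x}{X_i}|$. The Cauchy--Schwarz inequality and \eqref{basic} therefore give
\[
\frac{f(i)^2}{4}\le\Big(\sum_{j\in F}|x_j||X_{ij}|\Big)^2\le\sum_{j\in F}\frac{|x_j|^2}{L_{l(j)}}.
\]
If $F$ meets $G$, then $i\in I_a$ with certainty. Otherwise $i\notin I_a$ implies $F\cap\Gamma_a=\emptyset$, and this event has probability $\exp(-\eta_a^{-2}\sum_{j\in F}|x_j|^2/L_{l(j)})$.
\end{proof}

\subsubsection{Estimate of the entropy of the approximations}
For $a\le J$, let $\cC_a$ be the countable set of all sequences $c=(\Gamma_b,\omega_b)_{b=1}^a$, where $\Gamma_b\subseteq\{1,\ldots,N\}\setminus G$ and $\omega_b$ is a finite word in the alphabet $I_b(\Gamma_b)\times\{-1,1\}$. We call these sequences \textit{records}. Read each letter $(i,\sigma)$ of $\omega_b$ as the instruction to add $\sigma\eta_be_i$ to $w$. Then the formula in Step 3 associates vectors $u_0,\ldots,u_a$ with every $c\in\cC_a$, \textit{without reference to $x$}. We also put $\cC_{J+1}=\cC_J\times E_{\sM}$.

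Running the procedure for $x$ produces random records $c_a\in\cC_a$, $a\le J$. We fix a set $\Delta\in E_{\sM}$ containing $\supp(x)$ and put $c_{J+1}=(c_J,\Delta)$. Let $\pi_{x,a}$ be the distribution of $c_a$. It has finite support by \eqref{budget}.

Define weights, independent of $x$, by
\[
\nu_a(c)=\prod_{b=1}^a\left(\frac1{2\E}\left(4|I_b(\Gamma_b)|\right)^{-|\omega_b|}\prod_{j\in\Gamma_b}\frac1{r\,n_{l(j)}}\right)\quad(a\le J),\qquad\nu_{J+1}(c,\Delta)=\frac{\nu_J(c)}{|E_{\sM}|}.
\]
Here $|\omega_b|$ is the length of the word, and the empty word contributes the factor $1$. For fixed $\Gamma_b$, the word factors sum to at most $\sum_{T\ge0}2^{-T}=2$. The set factors sum to at most $\prod_j(1+1/(rn_{l(j)}))\le\E$. Hence
\begin{equation}\label{kraft}
\sum_{c\in\cC_a}\nu_a(c)\le1,\qquad a=1,\ldots,J+1.
\end{equation}
We measure the cost of a record by the relative entropy
\[
\cH_a(x)=\bbE_x\log\frac{\pi_{x,a}(c_a)}{\nu_a(c_a)},
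\]
which is nonnegative by \eqref{kraft} and Jensen's inequality.

\begin{lemma}\label{l:entropy}
For every $x\in D$ we have $\sum_{a=1}^{J+1}\eta_a^2\cH_a(x)\lesssim J$.
\end{lemma}
\begin{proof}
Each row drawn at stage $b$ is uniform on a set with more than $\theta|I_b|$ elements. Thus $\pi_{x,a}(c_a)\le\prod_{b\le a}(\theta|I_b|)^{-T_b}$ for $a\le J$, and
\[
\cH_a(x)\le\sum_{b=1}^a\Big(2+\log(4/\theta)\,\bbE_xT_b+\bbE_x\sum_{j\in\Gamma_b}\log(r\,n_{l(j)})\Big).
\]
If level $l$ lies outside $G$, then $r$ and $s_l$ are both at most $s<\sqrt{n_l}$. In that case
\[
\log(rn_l)\le\tfrac32\log(n_l)\le3\log(n_l/s_l)\le3L_l.
\]
Since $\bbP_x(j\in\Gamma_b)\le|x_j|^2/(L_{l(j)}\eta_b^2)$, the last expectation above is at most $3\eta_b^{-2}$. Using $\sum_{a\ge b}\eta_a^2\le\frac43\eta_b^2$, then \eqref{budget} and \eqref{params}, we obtain
\[
\sum_{a=1}^J\eta_a^2\cH_a(x)\le\frac43\sum_{b=1}^J\left(5+\log(4/\theta)\,\eta_b^2\,\bbE_xT_b\right)\le\frac43\left(5J+13\log(4/\theta)\right)\lesssim J.
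\]
Finally, $\cH_{J+1}(x)=\cH_J(x)+\log|E_{\sM}|$, and
\[
\log|E_{\sM}|\le\sum_{l=1}^rs_l\log(\E n_l/s_l)\le sL_{\max}\le\eta_J^{-2}.
\]
Hence $\eta_{J+1}^2\cH_{J+1}(x)\le\eta_J^2\cH_J(x)+1\lesssim J$.
\end{proof}

\subsubsection{Estimate of the increments}
Define the residuals $v_a=f-u_a$ and the increments $d_a=v_{a-1}^2-v_a^2$. Since $v_0=f$ and $v_{J+1}=0$, we have the exact decomposition
\begin{equation}\label{telescope}
f^2=\sum_{a=1}^{J+1}d_a.
\end{equation}

\begin{lemma}\label{l:increments}
For every $x\in D$,
\[
\sum_{a=1}^J\bbE_x\|u_a-u_{a-1}\|^2+\sum_{a=1}^{J+1}\eta_a^{-2}\,\bbE_x\|d_a\|^2\lesssim R^2.
\]
\end{lemma}
\begin{proof}
Let $S_0=\emptyset$, and let $S_a=B_a\cup\{i:|f(i)|>\eta_a\}$ for $1\le a\le J$. Then
\begin{equation}\label{outside}
u_a(i)=0\quad\text{and}\quad|v_a(i)|=|f(i)|\le\eta_a\qquad\text{for }i\notin S_a.
\end{equation}
For $a=0$ this follows from \eqref{basic}. For $a\ge1$, a row outside $S_a$ either lies outside $I_a$ or satisfies $|\partial_i\Psi(w)|\le2\eta_a$ in Step 3. Put
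\[
V_a=\sum_{i\in S_a}\left(\eta_a^2+\eta_a^{-2}v_a(i)^4\right),\qquad a=0,\ldots,J.
\]
For $a\ge1$ we divide the rows of $S_a$ into three classes.
\begin{itemize}
\item If $i\in B_a$, then $|v_a(i)|\le3\eta_0$, so the row contributes at most $82\eta_0^4\eta_a^{-2}$. By \eqref{Isize} and the stopping rule, $|B_a|\le8\theta s^4R^2\eta_a^{-2}$. These rows contribute at most $656\cdot16^{a-J}R^2$ in total.
\item If $i\in I_a\setminus B_a$, then $|f(i)-\partial_i\Psi(w)|\le\eta_a$, and so $|\partial_i\Psi(w)|\le2\eta_0$. Hence either $u_a(i)=\partial_i\Psi(w)$, or $u_a(i)=0$ and $|\partial_i\Psi(w)|\le2\eta_a$. In both cases $|v_a(i)|\le3\eta_a$, and the row contributes at most $82\eta_a^2$.
\item If $i\notin I_a$, then $v_a(i)=f(i)$. The row contributes at most $2y^2\eta_a^2$, where $y=f(i)^2/\eta_a^2>1$. By \eqref{miss} this case has probability at most $\E^{-y/4}$. Since $y^2\E^{-y/4}\le9$, its expected contribution is at most $18\eta_a^2$.
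\end{itemize}
Rows in the last two classes satisfy $|f(i)|>\eta_a$. Summing geometric series, we get
\begin{equation}\label{Vsum}
\sum_{a=1}^J\bbE_xV_a\le700R^2+100\sum_{i=1}^m\ \sum_{a:\,\eta_a<|f(i)|}\eta_a^2\le700R^2+\frac{400}{3}\|f\|^2\lesssim R^2.
\end{equation}

Now let $1\le a\le J$ and $S=S_{a-1}\cup S_a$. By \eqref{outside}, both $u_a-u_{a-1}$ and $d_a$ vanish outside $S$. We have $\eta_a^2|S|\le V_{a-1}+V_a$, and \eqref{outside} gives
\[
\sum_{i\in S}v_b(i)^4\le\eta_b^2V_b+\eta_b^4|S|\lesssim\eta_a^2(V_{a-1}+V_a),\qquad b\in\{a-1,a\}.
\]
Entrywise,
\[
d_a^2\le v_{a-1}^4+v_a^4,\qquad(u_a-u_{a-1})^2\le2v_{a-1}^2+2v_a^2\le2\eta_a^2+\eta_a^{-2}(v_{a-1}^4+v_a^4).
\]
Summing over $S$ yields
\[
\|u_a-u_{a-1}\|^2+\eta_a^{-2}\|d_a\|^2\lesssim V_{a-1}+V_a.
\]
For the last increment, \eqref{outside} gives $\|d_{J+1}\|^2=\sum_iv_J(i)^4\le\eta_J^2(V_J+\|f\|^2)$. The lemma now follows from \eqref{Vsum}.
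\end{proof}

\subsubsection{Overall bound for the symmetrized process}
We now fix a record and let the signal vary. For $c\in\cC_a$ with $a\le J$, put $D_c=D$ and
\[
d(x,c)=(f_x-u_{a-1})^2-(f_x-u_a)^2=2(u_a-u_{a-1})f_x+u_{a-1}^2-u_a^2,
\]
where $u_{a-1}$ and $u_a$ are determined by $c$. For $c=(c',\Delta)\in\cC_{J+1}$, put $D_c=D_\Delta$ and
\[
d(x,c)=(f_x-u_J)^2=f_x^2-2u_Jf_x+u_J^2.
\]
When the procedure is run for $x$, we have $x\in D_{c_a}$ and $d(x,c_a)=d_a$ for every $a$. Let
\[
\alpha(c)=\bbE\sup_{x\in D_c}\ip{g}{d(x,c)}.
\]
Terms that do not depend on $x$ have mean zero. Hence \eqref{P3} gives
\[
\alpha(c)\le8\|u_a-u_{a-1}\|,\qquad c\in\cC_a,\quad a\le J.
\]
For $c=(c',\Delta)\in\cC_{J+1}$, identify $P_\Delta X_i$ with a vector $\xi_i\in\bbR^{2s}$, and let $A_i=\xi_i\xi_i^\top$. On $D_\Delta$, the function $\ip{g}{f_x^2}$ is the quadratic form of $\sum_ig_iA_i$. By \eqref{basic} we have $\|\xi_i\|\le1$, so $\|\sum_iA_i^2\|\le\|\sum_iA_i\|\le R^2$. Thus \eqref{tropp} and \eqref{P3} give
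\[
\alpha(c)\le R\sqrt{2\log(4s)}+8\|u_J\|.
\]
Since $\|u_J\|\le\sum_{a\le J}\|u_a-u_{a-1}\|$, the Cauchy--Schwarz inequality, Lemma \ref{l:increments} and \eqref{params} show that
\begin{equation}\label{widthsum}
\sum_{a=1}^{J+1}\bbE_x\alpha(c_a)\le R\sqrt{2\log(4s)}+16\sum_{a=1}^J\bbE_x\|u_a-u_{a-1}\|\lesssim R\sqrt J.
\end{equation}

Put $\lambda_a=\sqrt J/(R\eta_a^2)$. For $c\in\cC_a$ define the following functions of $g$:
\[
Y_c=\sup_{x\in D_c}\left\{\lambda_a\ip{g}{d(x,c)}-\frac{\lambda_a^2}{2}\|d(x,c)\|^2\right\}-\lambda_a\alpha(c),\qquad W_a=\sum_{c\in\cC_a}\nu_a(c)\,\E^{Y_c}.
\]
By \eqref{vitale} we have $\bbE\,\E^{Y_c}\le1$, and so $\bbE W_a\le1$ by \eqref{kraft}. For every value of $g$ and every $x\in D$, Jensen's inequality gives
\[
\bbE_xY_{c_a}-\cH_a(x)=\bbE_x\log\frac{\nu_a(c_a)\,\E^{Y_{c_a}}}{\pi_{x,a}(c_a)}\le\log W_a\le W_a-1.
\]
We combine this with \eqref{telescope} and the definition of $Y_c$:
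\begin{align*}
\ip{g}{f_x^2}&=\sum_{a=1}^{J+1}\bbE_x\ip{g}{d_a}\\
&\le\sum_{a=1}^{J+1}\bbE_x\alpha(c_a)+\sum_{a=1}^{J+1}\frac{\lambda_a}{2}\bbE_x\|d_a\|^2+\sum_{a=1}^{J+1}\frac{\cH_a(x)}{\lambda_a}+\sum_{a=1}^{J+1}\frac{W_a-1}{\lambda_a}.
\end{align*}
The first three sums are $O(R\sqrt J)$ uniformly in $x$, by \eqref{widthsum}, Lemma \ref{l:increments} and Lemma \ref{l:entropy} respectively. The fourth does not depend on $x$ and has nonpositive expectation. Taking the supremum over $x$ and then the expectation over $g$ proves \eqref{goal}, because $J\lesssim\Lambda$. This completes the proof of Proposition \ref{p:key}. \qed

\subsection{Deviation estimate for $\delta_{\sM}$}
We can now prove Theorem \ref{t:general}. Put
\[
Q=\frac{c_1\delta^2}{\Lambda},\qquad\beta=\frac{c_1\delta^2}{\log(\epsilon^{-1})}.
\]
By \eqref{generalhyp}, almost surely $\sum_lL_l\gamma_l(X_i)\le Q$ and $|\ip{x}{X_i}|^2\le\sum_l\gamma_l(X_i)\le\beta$ for all $x\in D$. In particular $\bbE Z<\infty$.

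Apply symmetrization \cite[Lem.\ 8.4]{FR}, and replace the random signs by Gaussian variables using Jensen's inequality. Proposition \ref{p:key}, applied conditionally on the $X_i$, then gives
\[
\bbE Z\le\sqrt{2\pi}\,\bbE\sup_{x\in D}\left|\sum_{i=1}^mg_i|\ip{x}{X_i}|^2\right|\le C\sqrt{Q\Lambda}\ \bbE R\le C\sqrt{c_1}\,\delta\,\sqrt{1+\bbE Z}.
\]
The last step uses $R^2\le1+Z$. Hence $\bbE Z\le C\sqrt{c_1}\,\delta+C^2c_1\delta^2\le\delta/2$ if $c_1$ is small enough.

Finally, apply \eqref{kleinrio} to the functions $\pm(|\ip{x}{X_i}|^2-\bbE|\ip{x}{X_i}|^2)$, with $x$ in a countable dense subset of $D$. They are bounded by $\beta$. We may take $\sigma^2=\beta$, since $\sum_i\bbE|\ip{x}{X_i}|^4\le\beta$. With $t=\delta/2$ we obtain
\[
\bbP(Z>\delta)\le\exp\left(-\frac{\delta^2}{22\beta}\right)\le\epsilon,
\]
provided that $c_1\le1/22$. This proves Theorem \ref{t:general}, and with it Theorems \ref{t:main2} and \ref{t:main1}. \qed

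\section{Proof of Theorem \ref{t:lower}}\label{s:lower}
As in \cite{BLLMR}, we test the matrix on indicator vectors of subspaces. To capture the dependence on $\delta$, we estimate the largest fluctuation of the corresponding sample counts. We use two known lower bounds.

The first is the Sudakov minoration for random signs \cite[Chpt.\ 6]{Tal}. If $z_1,\ldots,z_M\in[-1,1]^m$ have pairwise Euclidean distances at least $\rho$, and $\varepsilon\in\{-1,1\}^m$ is uniformly distributed, then
\begin{equation}\label{sudakov}
\bbE\max_{j\le M}\ip{\varepsilon}{z_j}\gtrsim\min\{\rho\sqrt{\log M},\rho^2\}.
\end{equation}
The second is the reverse Chernoff bound of \cite{KY}. If $S$ is binomial with parameters $m$ and $p\le1/2$, and if $0<u\le1/2$ and $u^2pm\ge3$, then
\begin{equation}\label{reverse}
\bbP(S\le(1-u)pm)\ge\exp(-9u^2pm).
\end{equation}

\subsection{Setup}
Let $t_1,\ldots,t_m$ be the sampled indices, and put $p=1/(Ks)\le1/2$ and $\kappa=pm$. Identify the indices of the first block with $\mathbb F_2^n$. For a subspace $V\subseteq\mathbb F_2^n$ of dimension $d$, the unit vector $x=s^{-1/2}\mathbf 1_V$ is $s$-sparse, and $Ux=(s/2^n)^{1/2}\mathbf 1_{V^\perp}$. Therefore
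\[
\|Ax\|^2=S_V/\kappa,\qquad S_V=|\{i:t_i\in V^\perp\}|,
\]
and $S_V$ is binomial with parameters $m$ and $p$. Let $Z=\max_V|S_V-\kappa|$. The hypothesis of the theorem implies
\begin{equation}\label{lowerhyp}
\bbP(Z>\delta\kappa)\le\epsilon.
\end{equation}
It suffices to show that $\delta^2\kappa\gtrsim\log(\epsilon^{-1})$ and $\delta^2\kappa\gtrsim d(n-d)$. We assume that $c_0\le4^{-32}$.

\subsection{The term $\log(\epsilon^{-1})$}
Fix $V$. By \eqref{lowerhyp} we have $\epsilon\ge\bbP(S_V=0)=(1-p)^m\ge4^{-\kappa}$, and so $\kappa\ge32$. Put $u=\max\{2\delta,\sqrt{3/\kappa}\}\le1/2$. Then \eqref{reverse} and \eqref{lowerhyp} give $\epsilon\ge\exp(-9u^2\kappa)$. Since $\epsilon<\E^{-27}$, we must have $u=2\delta$. Hence $36\delta^2\kappa\ge\log(\epsilon^{-1})$.

\subsection{The term $d(n-d)$}
There are at least $2^{d(n-d)}$ subspaces of dimension $d$, as one sees by counting graphs of linear maps. Choose $2^b$ of them, where
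\[
b=\min\{d(n-d),\lfloor\kappa/16\rfloor\}\ge1.
\]
For two distinct subspaces, a sample lies in exactly one of their orthogonal complements with probability at least $p$. By Chernoff's bound, the probability that fewer than $\kappa/2$ samples do so is at most $\E^{-\kappa/8}$. The number of pairs is at most $4^b/2\le\E^{\kappa/8}/2$. Thus, with probability at least $1/2$, the $2^b$ vectors
\[
z_V=\left(\mathbf 1_{V^\perp}(t_i)-p\right)_{i=1}^m
\]
have pairwise distances at least $\sqrt{\kappa/2}$. The lower symmetrization inequality for centred sums \cite[Lem.\ 6.3]{LT} and \eqref{sudakov} give
\[
\bbE Z\ge\tfrac12\,\bbE\max_V|\ip{\varepsilon}{z_V}|\gtrsim\sqrt{\kappa b}.
\]

Next, integrate \eqref{kleinrio} with $\beta=1$ and $\sigma^2=\kappa$. This gives
\[
\bbE(Z-\bbE Z)_+^2\lesssim\kappa+\bbE Z+1\lesssim(\bbE Z)^2,
\]
and hence $\bbE Z^2\lesssim(\bbE Z)^2$. By the Paley--Zygmund inequality, $\bbP(Z>\bbE Z/2)\ge c_2$ for a universal $c_2>0$. If $c_0<c_2$, then \eqref{lowerhyp} forces $\delta\kappa\ge\bbE Z/2$, and so $\delta^2\kappa\gtrsim b$.

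If $b=\lfloor\kappa/16\rfloor\ge\kappa/32$, this bounds $\delta$ below by a universal constant, which is impossible when $c_0$ is small enough. Therefore $b=d(n-d)$, and the proof is complete. \qed

\section{Conclusions}
We have shown that multilevel subsampled isometries satisfy the RIPL under a measurement condition with two logarithmic factors, no factor of $r$, and the scaling $\delta^{-2}$. The condition is attained by Walsh--Hadamard matrices. With one level, it determines the order of the number of independent random rows that these matrices need for the RIP, including its dependence on the distortion and the failure probability.

Several questions remain. Our lower bound relies on the many subgroups of $\mathbb F_2^n$. It does not decide whether the factor $\log(2s)$ is needed for other isometries, such as the Fourier/Haar matrix. We also do not know whether the ratio $L_{\max}/L_{\min}$ can be dropped from \eqref{Lambda}. Finally, Proposition \ref{p:convex} only limits arguments that pass through the RIPL of order $(2\sM)$. It leaves open whether a single convex program, analyzed in some other way, achieves uniform recovery with the number of measurements in Corollary \ref{c:recovery}.

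\end{document}
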